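\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Monotonicity of the critical point for multi-range percolation in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Bernoulli bond percolation on $\Z^d$ with all axis-parallel bonds of lengths $1$ and $k$. The critical probability has been conjectured to decrease with $k$. We prove that it decreases strictly, for all $k\ge2$, as soon as $d$ exceeds an absolute constant. The same is true when each axis has its own range and one of the ranges is increased.
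\end{abstract}

\section{Introduction}

Join two points of $\Z^d$ whenever they differ in exactly one coordinate, by $1$ or by $k$, and let $p_c(k)$ be the threshold for bond percolation on the resulting graph. De Lima, Sanchis and Silva~\cite{LSS} proved that $p_c(k)\to p_c(\Z^{2d})$ as $k\to\infty$; see also~\cite{MT}. The sequence is conjectured to be decreasing~\cite{LSS,LRV}, and simulations support this~\cite{ALS}. It is known not to increase when $k$ is replaced by a multiple of $k$~\cite{LSS}.

The usual tools for comparing thresholds need one graph to contain or to cover the other~\cite{BS,MS}, and they do not apply to consecutive ranges. De Lima, Rolla and Valesin~\cite{LRV} proved the analogue of the conjecture on oriented trees, where much more is now known~\cite{LSV,CGR}. They explained that their joint exploration breaks down on $\Z^d$, because a collision in one graph need not be matched in the other, and they left even the weak inequality $p_c(k+1)\le p_c(k)$ open.

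In this paper we prove the strict inequality for every $k\ge2$ in all sufficiently high dimensions. The bound on the dimension does not depend on $k$. The thresholds being compared are extremely close: they differ by roughly $k^{-2d}$ when $k$ is very large. So we do not try to avoid collisions. We measure their cost, and show that it decreases with $k$.

In \S\ref{sec:def} we state the results. The range is changed one axis at a time, and the graph is viewed as a quotient of a graph in which that axis is unrolled into a plane.

In \S\ref{sec:two} we derive estimates on the two-point function from the infrared bound of~\cite{BCHSS}. The main one is a Harnack inequality with dimension-free constants. It says that a small loop attached to a connection has small \emph{relative} weight, however unlikely the connection is. Related inequalities appear in~\cite{DMPS,Hut,PS}.

In \S\ref{sec:cost} we lift the exploration of a cluster to the unrolled graph, as in~\cite{BS}, and compute the shift of the threshold up to a factor $1+O(d^{-0.9})$. In \S\ref{sec:short} we show that this is precise enough for $k\le d^{1.7}$.

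In \S\ref{sec:long} we treat $k>d^{1.7}$, where an exact comparison is needed. A collision closes a long loop. Projected onto the other axes, this loop has many cut points, and the pieces between them can be reflected or stretched independently. This turns the winding of the loop into a sum of independent symmetric variables, which is more likely to equal $k$ than $k+1$. Cut points of a projection were used in a similar spirit for random walks in random environment in~\cite{BSZ}. The comparison is made slightly below the threshold, and the lace expansion~\cite{HS} carries it up to the threshold.

The dimension we need is large and we have not tried to estimate it. In low dimensions, including $d=2$, the conjecture remains open.

\section{Definitions and results}\label{sec:def}

For $k\ge2$ let $H_k$ be the graph on $\Z$ with edges $\{x,x+1\}$ and $\{x,x+k\}$, and let $H_\infty$ be the square lattice. Write $p_c(k_1,\dots,k_d)$ for the bond percolation threshold of the Cartesian product $H_{k_1}\square\cdots\square H_{k_d}$. Thus $p_c(k)=p_c(k,\dots,k)$.

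\begin{theorem}\label{thm:main}
There is $d_0$ such that, for $d\ge d_0$, the function $p_c(k_1,\dots,k_d)$ on $\{2,3,\dots,\infty\}^d$ is strictly decreasing in each variable. In particular, $p_c(k+1)<p_c(k)$ for all $k\ge2$.
\end{theorem}

By symmetry it is enough to vary $k_1$. Fix $F=H_{k_2}\square\cdots\square H_{k_d}$, and put $G_j=H_j\square F$ and $G=\Z^2\square F$. These are abelian Cayley graphs of degree $\Omega=4d$. We write $x=(x_1,x_2,x_F)$ for a vertex of $G$. A \emph{fibre} is a set on which $x_F$ is constant, and an \emph{$F$-edge} is an edge joining different fibres. We have
\[
G_j=G/\Lambda_j,\qquad \Lambda_j=\Z z_j,\qquad z_j=je_1-e_2 .
\]

We use $p$ and $\beta=\Omega p$ interchangeably as the parameter. On $G$, let $p_c$ and $\beta_c$ be the critical values, $\tau_p(x)$ the probability that $0$ is connected to $x$, and $\chi=\sum_x\tau_p(x)$. Let $\chi_j$ and $\beta_c(j)$ be the corresponding quantities on $G_j$. Put
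\[
B_p=\tau_p*\tau_p,\qquad \tau=\tau_{p_c},\qquad B=\tau*\tau,\qquad \cB_j=\sum_{i\ge1}B(iz_j),\qquad \eps=d^{-0.9}.
\]

\begin{theorem}\label{thm:shift}
As $d\to\infty$, uniformly in $F$ and in $2\le j<\infty$,
\[
\beta_c(j)-\beta_c=(1+O(\eps))\,\cB_j .
\]
\end{theorem}

From now on $d$ is large, and $c,C$ denote positive absolute constants. We write $\delta_s$ for the indicator of $s$, $\delta=\delta_0$, $D$ for the uniform distribution on the $\Omega$ generators, and $f\cdot g$ for a pointwise product.

We work with a directed version of the model. Each vertex $v$ has an independent \emph{list}, which contains each generator with probability $p$, in uniformly random order. The edge $(v,v+s)$ is open if $s$ is in the list of $v$. The set $\cC$ of vertices reachable from $0$ has the law of the usual cluster, since an exploration needs each bond in one direction only~\cite{McD}. Paths are self-avoiding and, unless we say otherwise, directed. We use freely the Harris, BK and tree-graph inequalities, Russo's formula, and sharpness of the phase transition~\cite{AN,Gri}.

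\section{Estimates for the two-point function}\label{sec:two}

\subsection{Polygons}\label{sec:poly}

Everything in this subsection also holds on each $G_j$, with its own critical point. Let $V(u)=\prod_{i=2}^d\max\{u,\sqrt u/k_i\}$. Then $V(1)=1$ and
\begin{equation}\label{eq:V}
\lambda^{(d-1)/2}V(u)\le V(\lambda u)\le\lambda^{d-1}V(u)\qquad(\lambda\ge1).
\end{equation}
Regard the characters $\theta$ of $F$ as characters of $G$, and let $\vol$ be their Haar probability measure. Then $1-\hat D(\theta)=\frac1{2d}\sum_{i\ge2}\psi_i$, with independent terms $\psi_i=2-\cos\theta_i-\cos k_i\theta_i$. (If $k_i=\infty$, the angle $k_i\theta_i$ is replaced by an independent one.) For $0<u\le2$,
\begin{equation}\label{eq:vol}
c^dV(u)\le\vol\{1-\hat D\le u\}\le C^dV(u).
\end{equation}
Indeed, the pigeonhole principle gives $\vol\{\psi_i\le u\}\ge c\max\{u,\sqrt u/k_i\}$. Summing over the periods of $\cos k_i\theta_i$ gives $\int e^{-\psi_i/u}\le C\max\{u,\sqrt u/k_i\}$, and the upper bound follows by Markov's inequality.

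Hoeffding's inequality gives $\vol\{\hat D\ge\frac12\}\le e^{-cd}$. With~\eqref{eq:vol}, this shows that for each fixed $m$ and large $d$,
\begin{equation}\label{eq:rw}
\int(1+d\hat D^2)(1-\hat D)^{-m}\le C_m .
\end{equation}
The same holds for the integral over all characters of the graph, because the first factor can only lower $\hat D$, and by at most $2/d$.

We use the following result of Borgs, Chayes, van der Hofstad, Slade and Spencer~\cite[Theorems 1.3 and 6.1 and their proofs]{BCHSS}. Consider a Cayley graph of $\Z_r^n$ for which $\max D$ and $r^{-n}\sum_{\theta\ne0}\hat D^2(1-\hat D)^{-3}$ are at most $\alpha$, where $\alpha$ is below an absolute constant. If $\chi^3\le\alpha r^n$, then $\beta\le1+O(\alpha)$ and
\begin{equation}\label{eq:ir}
\hat\tau_p(\theta)=\frac{1+O(\alpha)}{\chi^{-1}+(1-\chi^{-1})(1-\hat D(\theta))}\qquad\text{for all }\theta .
\end{equation}
By~\eqref{eq:rw} we may let $r\to\infty$. So~\eqref{eq:ir} holds on our graphs for all $p<p_c$, with $\alpha=C/d$, and $1\le\beta_c\le2$.

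A \emph{chain} is a convolution of boundedly many factors, each equal to $\tau$ or $D$. It \emph{has a step} if one of the factors is $D$. Let $[f]$ be the supremum, over fibres, of the sum of $f$ on the fibre. For a chain $f$,
\begin{equation}\label{eq:poly}
[f]\le C,\qquad\text{and}\qquad [f]\le C/d\ \text{ if $f$ has a step}.
\end{equation}
This follows from Fourier inversion on $F$, \eqref{eq:rw} and~\eqref{eq:ir}, on letting $p\uparrow p_c$. For the second bound, use $\tau\le\delta+2D*\tau$ to bound $f$ by multiples of $D$ and of chains with two steps, and note that $[D]=1/d$.

By the BK inequality, for any set $A$,
\begin{equation}\label{eq:off}
\P_p(v\to x\text{ by a path avoiding }A)\ge\tau_p(x-v)-\sum_{w\in A}\tau_p(w-v)\tau_p(x-w).
\end{equation}
Define
\[
b_s=\tau\cdot(\delta_s*B),\qquad U=D*B,\qquad b=U\cdot(\tau+U).
\]
Let $\nu_s(x)$ be the expected number of open edges in direction $s$ that are pivotal for $0\to x$. Condition on the cluster of $0$ with the edge closed, and apply~\eqref{eq:off} and the tree-graph inequality. For $p\le p_c$ this gives
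\begin{equation}\label{eq:piv}
p\,(\delta_s-b_s)*B_p\le\nu_s\le p\,\delta_s*B_p .
\end{equation}
Sum over $s$ and then over $x$. Since $\sum_x b(x)\le C/d$ by~\eqref{eq:poly}, for $p<p_c$ we get
\begin{equation}\label{eq:russo}
(D-b)*B_p\le\partial_\beta\tau_p\le D*B_p,\qquad (1-C/d)\chi^2\le\partial_\beta\chi\le\chi^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:chi}
(1-C/d)(\beta_c-\beta)\le\chi^{-1}\le\beta_c-\beta .
\end{equation}

\subsection{Lengths of paths}

At $p_c$, let $\tau^{\le n}(x)$ and $\tau^{\ge n}(x)$ be the probabilities that there is an open path from $0$ to $x$ of length at most $n$ and at least $n$, respectively. Deleting each open edge with probability $1/(n+1)$ shows that
\begin{equation}\label{eq:le}
\tau^{\le n}\le e\,\tau_q,\qquad\text{where }q=p_c\,n/(n+1)\text{ and }\chi(q)\le2(n+1).
\end{equation}

\begin{lemma}\label{lem:tail}
Let $f$ be a chain or $\delta$. For each fixed $M$ we have $[\tau^{\ge n}*f]\le C_Mn^{-M}$. If $n\ge8d$, then also $[\tau^{\ge n}*f]\le C^dn^CV(d/n)$.
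\end{lemma}

\begin{proof}
Let $n\ge2m$, $\lambda=2m/n$ and $q=(1-\lambda)p_c$. Realise the critical configuration as the union of a $q$-configuration and an independent sprinkling. With probability at least $\frac12$, a given open path of length at least $n$ has $m$ or more edges that are not $q$-open. Splitting it at the first $m$ of these gives
\[
\tau^{\ge n}\le2\,(3\lambda\,\tau_q*D)^{*m}*\tau .
\]
The first bound follows from~\eqref{eq:poly} with $m=M$. For the second, take $m=2d$ and write $u=1-\hat D$. By~\eqref{eq:ir} and~\eqref{eq:chi}, $\hat\tau_q\le C/(\lambda+u)$. Hence $[\tau^{\ge n}*f]\le C^d\int(\lambda/(\lambda+u))^{2d}u^{-C}$. Summing over dyadic values of $u$ with~\eqref{eq:V} and~\eqref{eq:vol} bounds this by $C^d\lambda^{-C}V(\lambda)$.
\end{proof}

Decompose each factor $\tau$ of a chain $f$ according to the length of the shortest open path, and give each factor $D$ length $1$. Then $f=\sum_{l\ge0}f_l$, where $f_l$ collects the terms whose total length lies in $[2^l-1,2^{l+1}-1)$. We have $f_0=0$ if $f$ has a step, and $f_0=\delta$ otherwise. By~\eqref{eq:poly} and Lemma~\ref{lem:tail},
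\begin{equation}\label{eq:fl}
[f_l]\le C_M\min\{1/d,\,2^{-Ml}\}\qquad(l\ge1).
\end{equation}

\subsection{A Harnack inequality}

\begin{lemma}\label{lem:har}
Let $f$ and $g$ be chains.
\begin{itemize}
\item[(a)] $\tau_q*\tau\le C\chi(q)\,\tau$ for $q<p_c$, and $f_l*\tau\le C2^{Cl}\tau$.
\item[(b)] If $f$ or $g$ has a step, then $(f\cdot g)*\tau\le C\eps\tau$. Also, $b_s*\tau\le C\eps(\tau+\delta_s*\tau)$.
\item[(c)] $0\le\beta_cD*\tau-(\tau-\delta)\le C\eps\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q<p_c$ and $\lambda=\beta_c-\Omega q$. We first show that
\begin{equation}\label{eq:res}
\tau\ge\tau_q+\lambda\,\tau_q*(D-b)*\tau .
\end{equation}
Condition on the $q$-cluster $A$ of $0$. At $p_c$, the open edges leaving $A$ contain an independent set of marked edges of density $\lambda/\Omega$. Let $Z$ count the marked edges whose head is joined to $x$ by a $p_c$-open path avoiding $A$. Then $\tau(x)\ge\tau_q(x)+\E Z-\frac12\E Z(Z-1)$. By~\eqref{eq:off} and the tree-graph inequality,
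\[
\E Z\ge\lambda\,\tau_q*(D-\tau\cdot U)*\tau(x),\qquad \E Z(Z-1)\le\lambda^2\,\tau_q*(U\cdot U)*\tau(x).
\]
Since $\lambda\le2$, this proves~\eqref{eq:res}.

For $\eta\in(0,1]$ put $h=\tau+\eta$, and for $\phi\ge0$ put $\|\phi\|=\sup(\phi*h)/h$. This norm is finite on summable functions and is submultiplicative. Suppose that $\|b\|\le\frac14$. By~\eqref{eq:res} and $\lambda\chi(q)\le2$,
\[
\lambda\,\tau_q*D*h\le2h+\tfrac14\lambda\,\tau_q*h .
\]
Taking $q=0$ gives $\|D\|\le3$. Using $\tau_q\le\delta+2D*\tau_q$ gives $\|\tau_q\|\le12/\lambda\le12\chi(q)$. Then~\eqref{eq:le} gives $\|f_l\|\le C2^{Cl}$.

Next expand $f\cdot g=\sum_{l,l'}f_l\cdot g_{l'}$, and in each term bound the factor with the larger index by~\eqref{eq:fl}. If $f$ or $g$ has a step, the term $l=l'=0$ vanishes. With $M$ large we obtain
\begin{equation}\label{eq:prod}
\|f\cdot g\|\le C\sum_{l\ge1}2^{Cl}\min\{1/d,2^{-Ml}\}\le C\eps .
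\end{equation}

Thus $\|b\|\le\frac14$ implies $\|b\|\le C\eps\le\frac18$. For $\eta=1$ we have $\|b\|\le2\sum b\le\frac14$, and halving $\eta$ at most doubles $\|b\|$. So the bounds above hold for all $\eta=2^{-i}$. Letting $\eta\to0$ gives (a) and the first part of (b). The bound on $b_s$ follows from the same expansion, since $\delta\cdot\delta_s=0$. Finally, (c) follows from~\eqref{eq:res} with $q=0$ and from (b).
\end{proof}

\subsection{A lower bound}

\begin{lemma}\label{lem:low}
Let $j\ge2$ and $L=d+j^2/d$. Then $\cB_j\ge\tau(z_j)\ge\max\{\Omega^{-j-1},\,c^dL^{-3}V(1/L)\}$.
\end{lemma}

\begin{proof}
The first bound comes from a single path. For the second, let $y=\lfloor j/2\rfloor$ and $r=\lceil y/d\rceil$. Choose $q$ with $\chi=\chi(q)=C_1dr^2\le CL$, and let $\mu=\tau_q/\chi$. If $C_1$ is large, then~\eqref{eq:ir} gives $\sum_x\mu(x)\cos(x_1/r)\le\frac14$. Hence the restriction $\nu$ of $\mu$ to $\{x_1\ge r\}$ has mass at least $\frac1{16}$.

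Write $x=(x_1,x')$. Let $\Theta$ be the set of characters in the variable $x'$ with $1-\hat D\le c_1/\chi$. By~\eqref{eq:vol}, its measure satisfies $|\Theta|\ge c^dL^{-1}V(1/L)$. If $c_1$ is small, then on $\Theta$ we have $\hat\mu\ge\frac{31}{32}$ by~\eqref{eq:ir}, and so $\hat\nu\ge\frac1{32}$. Here $\hat\nu$ is real by the symmetry $x'\mapsto-x'$. Let $\phi(x')$ be the average of $\cos(\theta\cdot x')$ over $\Theta$. Then
\[
\sum_x\nu^{*d}(x)\phi(x')\ge32^{-d},\qquad\|\phi\|_2^2=1/|\Theta| .
\]

The measure $\nu^{*d}$ is supported on $\{x_1\ge y\}$. In $\mu^{*d}$, split the first factor that reaches this set at a vertex of level $y$. The BK inequality gives
\[
\nu^{*d}(x)\le\chi\sum_{i=1}^d\ \sum_{w:\,w_1=y}\mu^{*i}(w)\,\mu^{*(d-i+1)}(x-w).
\]
By the Cauchy--Schwarz and Young inequalities, $32^{-d}\le\chi\sum_i\|\mu^{*i}(y,\cdot)\|_2\|\phi\|_2$. So for some $i\le d$,
\[
\mu^{*2i}(2ye_1)\ge\|\mu^{*i}(y,\cdot)\|_2^2\ge c^d\chi^{-2}|\Theta| .
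\]
Lemma~\ref{lem:har}(a) gives $\mu^{*2i}\le C^d\tau$, and Harris' inequality gives $\tau(z_j)\ge p_c^2\,\tau(2ye_1)$.
\end{proof}

\section{The cost of collisions}\label{sec:cost}

This section proves Theorem~\ref{thm:shift}. Fix $j$ and $p<p_c$, put $\Lambda=\Lambda_j$, and write $x\equiv y$ if $x-y\in\Lambda$.

We explore $G$ depth first, starting with a test of $0$. To \emph{test} $v$ means the following. If no vertex of $v+\Lambda$ has been accepted yet, we accept $v$, read its list, and test $v+s$ for each $s$ in the list in turn. Otherwise we do nothing. The accepted vertices form a tree $A_j\subseteq\cC$. It projects bijectively onto a cluster with the law of percolation on $G_j$, so $\E|A_j|=\chi_j\le\chi$.

Call an open edge $(v,w)$ \emph{rejected} if $v\in A_j$ and $w\notin A_j$. In that case a unique $w^*\equiv w$ was accepted before the edge was tested. Let $R$ be the set of rejected edges. We will show that
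\begin{equation}\label{eq:Phi}
\Phi_j:=\chi_j^{-1}-\chi^{-1}\le(1+C\eps)\cB_j\ \text{ for }p<p_c,\qquad\lim_{p\uparrow p_c}\Phi_j\ge(1-C\eps)\cB_j .
\end{equation}
Since $\chi\to\infty$ at $p_c$, the theorem then follows from~\eqref{eq:chi} applied to $G_j$.

Upper bounds will all be obtained in the same way. Consider a family of tree paths and further open edges, hanging from a highest vertex. When that vertex is accepted, none of the lists involved has been read. So the expected number of such families is at most $\chi_j$ times the BK bound on $G$, which has a factor $\tau$ for each path and $p$ for each edge. The error terms will consist of three \emph{strands} between two vertices, and are controlled by the next lemma.

\begin{lemma}\label{lem:theta}
Let $f,g,h$ be chains, at least two of which have a step. Consider the sum of $f(x)g(y)h(z)$ over $x\equiv y\equiv z$.
\begin{itemize}
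\item[(a)] The terms with $x,y,z$ distinct contribute at most $C\eps\cB_j$.
\item[(b)] If $f$ has at most two factors $\tau$, the terms with $x\ne y=z$ contribute at most $C\eps\cB_j$.
\end{itemize}
\end{lemma}

\begin{proof}
The sum in (b) is $\sum_{z\in\Lambda\setminus0}(g\cdot h)*f(z)$, and Lemma~\ref{lem:har} applies. In (a), decompose all three chains by length, and let $l$ be the largest index. Then $l\ge1$. Sum the strand with this index using~\eqref{eq:fl}. By Lemma~\ref{lem:har}(a), the other two give at most $C2^{Cl}\sum_{z\in\Lambda\setminus0}\tau(z)$. Now sum over $l$ as in~\eqref{eq:prod}.
\end{proof}

\emph{Step 1: each rejected edge costs about $\chi$.}
The set $\cC\setminus A_j$ is the union, over $(v,w)\in R$, of the sets reachable from $w$ while avoiding $A_j$. The lists outside $A_j$ are unread. So~\eqref{eq:off} and inclusion--exclusion give
\[
\E|R|-\E\sum_{(v,w)\in R}\Big(\sum_{x\in A_j}\tau(x-w)+\sum_{(v',w')\in R\setminus\{(v,w)\}}B(w'-w)\Big)\le\frac{\chi-\chi_j}{\chi}\le\E|R| .
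\]
In the error term, let $o$ be the last common ancestor of $v$ and $w^*$. The branch leading to $x$ or to $v'$ leaves the paths from $o$ to $v$ and $w^*$ at some vertex $a$. If it leaves above $o$, put $a=o$. There are three strands starting from $a$. One goes to $w$ through $(v,w)$, and one goes to $w$ through $x$ or $(v',w')$. Both have a step, since $x\ne w$. The third goes to $w^*$ and has at most two factors $\tau$. By Lemma~\ref{lem:theta}(b),
\begin{equation}\label{eq:step1}
\E|R|-C\eps\chi_j\cB_j\le\chi_j\Phi_j\le\E|R| .
\end{equation}

\emph{Step 2: upper bound on $\E|R|$.}
For a rejected edge there are two possibilities. Either $w^*=o$, or the paths from $o$ to $w^*$ and to $w$ begin with generators $s$ and $s'$, with $s$ before $s'$ in the list of $o$. A given ordered pair occurs in a list with probability $p^2/2$. Hence
\[
\E|R|\le\chi_j\sum_{z\in\Lambda\setminus0}\Big(\beta_cD*\tau+\tfrac12\beta_c^2D*D*\tau*(\delta+\beta_cD*\tau)\Big)(z).
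\]
By Lemma~\ref{lem:har}(c), the summand is $(\tau-\delta)+\frac12(\tau-\delta)^{*2}+O(\eps B)=(\frac12+O(\eps))B$. So $\E|R|\le(1+C\eps)\chi_j\cB_j$.

\emph{Step 3: lower bound on $\E|R|$.}
By the \emph{stage} of a test of $y$ we mean this test together with all the tests it triggers. Let $W$ be the set accepted before the stage, and put $J(x)=(\beta_cD*\tau)(x)\sum_{z\in\Lambda\setminus0}\tau(x+z)$. Given the past, the probability that $x$ is accepted during the stage is at least
\begin{equation}\label{eq:stage}
\tau_p(x-y)-\tau*J*\tau(x-y)-\sum_{x'\in W+\Lambda}\tau(x'-y)\tau(x-x').
\end{equation}
The same bound without the term $x'=x$ holds for the probability that $x$ is tested during the stage.

To see this, replace the lists already read by fresh copies, which the stage never reads. Suppose that there is an open path from $y$ to $x$, but $x$ is not accepted in the stage. Let $x'$ be the vertex after the last one on this path that is accepted in the stage, with $x'=y$ if there is none. Then $x'$ is tested, and the rest of the path uses unread lists. Either $x'\in W+\Lambda$, which gives the last term, or a different vertex congruent to $x'$ was accepted during the stage, which gives the term with $J$. If $x$ is not even tested, then $x'\neq x$.

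Now count the tuples $(o,s,s',w^*,z)$ with the following properties: $o\in A_j$, $s$ precedes $s'$ in the list of $o$, $z\in\Lambda\setminus0$, the vertex $w^*$ is accepted in the stage of $o+s$, and $w=w^*+z$ is tested in the stage of $o+s'$. Count also the tuples with $w^*=o$, for which there is no $s$ and no first stage. Each tuple produces a rejected edge, and that edge determines the tuple. Apply~\eqref{eq:stage} to the second stage and then to the first. The main term is
\[
\chi_j\sum_{z\in\Lambda\setminus0}\Big(\beta D*\tau_p+\tfrac12\beta^2D*D*B_p-\tfrac12p^2\Omega B_p\Big)(z),
\]
where the last part removes $s=s'$. As in Step~2, the sum tends to $(1+O(\eps))\cB_j$ when $p\uparrow p_c$. There are two kinds of error term.

A term with $J$ has three strands, namely the two factors of $J$ and the rest of the loop. The strand $\beta_cD*\tau$ has a displacement different from each of the others, and the rest of the loop has a step. Lemma~\ref{lem:theta} applies.

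In a term with $x'\in W+\Lambda$, the vertex $x'$ lies on the line from $o$ to $w^*$ or on the line from $o$ to $w$. The branch leading to the representative of $x'$ in $W$ leaves the other line at a vertex $a$. Again we put $a=o$ if it leaves above $o$. There are three strands from $a$ to $x'+\Lambda$: this branch, the arc of the loop through $o$, and the arc through $w^*\equiv w$. Each has at most two factors $\tau$. The displacements of the two arcs differ by $z$. The first arc has a step, $s$ or $s'$. The second has a step too: it contains $s'$ if $x'$ is on the first line, and $x'\ne w$ if $x'$ is on the second. Lemma~\ref{lem:theta} applies again.

So the errors total at most $C\eps\chi_j\cB_j$. Together with~\eqref{eq:step1} this proves~\eqref{eq:Phi}, and Theorem~\ref{thm:shift}.\qed

\section{Comparison of short ranges}\label{sec:short}

Here we prove that $\beta_c(k+1)<\beta_c(k)$ for $2\le k\le d^{1.7}$. By Theorem~\ref{thm:shift}, it suffices to show that
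\begin{equation}\label{eq:goalS}
\cB_{k+1}\le(1-\tfrac14d^{-0.8})\cB_k .
\end{equation}

Let $p=p_c$ and $x_1\ge k$. On the event $0\to x$, take the lexicographically first shortest open path. Let $n$ be its length and $N_\pm$ its number of steps $\pm e_1$. Write $\E_x$ for expectation restricted to this event, and put $n_*=kd^{1.8}$. We have $2pN_-\le N_-^2/n+p^2n$ and $N_-=N_+-x_1$. Hence
\begin{equation}\label{eq:amgm}
\Big(2p+\frac k{n_*}\Big)N_-\le\frac{N_+N_-}{n}+p^2n+n\mathbf 1_{\{n>n_*\}} .
\end{equation}
The path contains every open pivotal edge. So by~\eqref{eq:piv}, the BK inequality and Lemma~\ref{lem:har},
\[
\E_xN_-\ge p\big((1-C\eps)B(x+e_1)-C\eps B(x)\big),\qquad \E_xn\le\beta_cD*B(x)\le(1+C\eps)B(x).
\]

To bound the remaining main term, keep each open edge with probability $r$. The chosen path survives with probability $r^n$, and it is then still the chosen path. By the BK inequality at parameter $rp$, we get $\E_x[N_+N_-r^n]\le2(rp)^2\tau_{rp}^{*3}(x)$. Since $1/n=\int_0^1r^{n-1}dr$,
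\[
\E_x[N_+N_-/n]\le p^2I(x),\qquad I=\int_0^12r\,\tau_{rp}^{*3}\,dr .
\]
By~\eqref{eq:russo} and $r\beta_cD*\tau_{rp}\ge\tau_{rp}-\delta$,
\[
\partial_r(r^2B_{rp})\ge2rB_{rp}+2r^2\beta_c(D-b)*\tau_{rp}^{*3}\ge2r\,(\delta-2b)*\tau_{rp}^{*3} .
\]
Integrating gives $I\le B+2b*I$. We may iterate this, because $I$ is bounded and $\sum b\le C/d$. Lemma~\ref{lem:har}(b) then yields $I\le(1+C\eps)B$.

Now take expectations in~\eqref{eq:amgm}. Since $k/(2pn_*)$ lies between $d^{-0.8}$ and $2d^{-0.8}$, we obtain
\[
B(x+e_1)\le(1-\tfrac12d^{-0.8})B(x)+Cd^2\,D*\tau*\tau^{\ge n_*/3}(x).
\]
Apply this along the segment from $iz_k$ to $iz_{k+1}$, and sum over $i\ge1$. These segments are disjoint and lie in one fibre, so Lemma~\ref{lem:tail} gives
\[
\cB_{k+1}\le(1-\tfrac12d^{-0.8})\cB_k+C^dV(d/n_*).
\]
We compare the last term with Lemma~\ref{lem:low}, using~\eqref{eq:V}. If $k\le d^{0.9}$, it is at most $C^dd^{-0.4d}$, while $\cB_k\ge(4d)^{-k-1}$. If $d^{0.9}<k\le d^{1.7}$, then $d/n_*\le2d^{-0.1}/L$ with $L=d+k^2/d$, so it is at most $C^dd^{-0.05d}\cB_k$. This proves~\eqref{eq:goalS}.

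\section{Comparison of long ranges}\label{sec:long}

It remains to prove that $\beta_c(k+1)<\beta_c(k)$ for $k>d^{1.7}$. In this range $d\le k^{0.59}$, and factors $C^d$ and $k^C$ are $k^{o(d)}$ as $d\to\infty$, uniformly in $k$. Lemmas~\ref{lem:low} and~\ref{lem:tail} give, for $j\in\{k,k+1\}$,
\begin{equation}\label{eq:size}
k^{-3d}\le k^{-o(d)}V(d/k^2)\le\cB_j\le2[\tau^{\ge k/2}*\tau]\le k^{-d/10}.
\end{equation}
We work at the point $\beta_0<\beta_c$ where $\chi=k^{d/4000}$. We use the following scales, omitting integer parts:
\[
n_0=k^{1.995},\qquad n_1=dk^{0.02},\qquad t=d^2k^{0.04},\qquad Y=dk^{0.04}.
\]

\subsection{Good clusters}

From here on, the cluster $\cC$ includes its lists. Each possible cluster has probability equal to the product of the probabilities of its lists. Let $K_j$ be the number of open $F$-edges with tail in $\cC\setminus A_j$. This is a function of $\cC$. Whether a vertex belongs to $\cC$, or to $A_j$, is independent of its own list. Hence
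\begin{equation}\label{eq:K}
\E K_j=p(\Omega-4)(\chi-\chi_j).
\end{equation}

Let $Q$ be the undirected multigraph obtained by projecting $\cC$ to $F$, with one edge for each open $F$-edge. Two edges of $Q$ that are not bridges are equivalent if they lie on exactly the same cycles. We call the equivalence classes \emph{necklaces}. Deleting a necklace $\Sigma$ of $n\ge2$ edges splits $Q$ into $n$ components, joined cyclically.

Suppose that deleting $\Sigma$ splits $\cC$, viewed as an undirected graph, into $n+1$ \emph{pieces}. They then form a sequence $P_0,\dots,P_n$ joined by the edges of $\Sigma$, and only $P_0$ and $P_n$ can meet a common fibre. Call the endpoints of these edges \emph{ports}. Let $y_i$ be the difference between the first coordinates of the two ports of an inner piece $P_i$, taken in the order of the sequence. Let $S=\sum_iy_i$.

An inner piece is \emph{plain} if it is entered by one edge of $\Sigma$, is left by the other, and has a single port $w$ which is alone in its fibre. To \emph{stretch} a plain piece with leaving edge $(w,w+s)$, replace $s$ in the list of $w$ by $\pm e_1$, and give the new vertex $w\pm e_1$ the list $(s)$. This multiplies the probability by $\kappa=p(1-p)^{\Omega-1}$, which is of order $1/d$. A \emph{slot} is a piece that is plain or stretched.

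We say that $\cC$ is \emph{good} if:
\begin{itemize}
\item[(G1)] $Q$ has exactly one necklace with more than $2n_1$ edges, it has $n\le k^{2.2}$ edges, and it splits $\cC$ into $n+1$ pieces;
\item[(G2)] $|v_1-w_1|\le k/4$ whenever $v,w$ lie in the same piece and the same fibre;
\item[(G3)] $|w_1-v_1-S|\le k/4$ whenever $v\in P_0$ and $w\in P_n$ lie in the same fibre;
\item[(G4)] $|y_i|\le Y$ for all inner pieces, and at least $n_0/5$ of them are slots.
\end{itemize}

We need three lemmas, whose proofs are given at the end.

\begin{lemma}\label{lem:good}
At $\beta_0$, the probability that $K_{k+1}>0$ but $\cC$ is not a good cluster with $|S|\le k^{1.3}$ is at most $\chi^5k^{-0.004d}V(d/k^2)$.
\end{lemma}

\begin{lemma}\label{lem:llt}
There is $C_0$ with the following property. Let $S$ be a sum of independent variables. Suppose that $n'$ of them take the values $0,1,-1$ with probabilities proportional to $1,\kappa,\kappa$, where $\kappa\le1$, and that each of the others is a fair sign times an integer in $[0,Y]$, where $Y\ge1$. Let $N=n'\kappa$ and $\sigma^2=\operatorname{Var}S$. If $N\ge C_0Y^2\log\sigma$ and $i$ is an integer with $C_0Y\le i\le N/C_0$, then
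\[
\P(S=i+1)\le(1-ci/\sigma^2)\,\P(S=i).
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
For each $M$ and all large $d$, on $G$ and on each $G_j$, the $M$-th derivative of the inverse susceptibility with respect to $\beta$ is bounded by $C_M$ between $\frac12$ and the critical point.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Define the \emph{class} of a good cluster as follows. Replace each slot by any of its three versions. Replace each other inner piece by itself or by its mirror image under $x_1\mapsto-x_1$. Then glue the pieces along $\Sigma$ and put the root at $0$.

These operations do not change $Q$, and pieces in different fibres cannot overlap. By (G3), the result is a genuine cluster whenever $|S|>k/4$. It is then good and has the same class. So every good cluster belongs to exactly one class. Give each member of a class the product of the probabilities of its lists as weight, whether or not it is a genuine cluster. Under the normalised weights, $S$ has the form considered in Lemma~\ref{lem:llt}, with
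\[
N\ge cn_0/d\ge k^{1.4},\qquad Y\le k^{0.63},\qquad\sigma^2\le Ck^{3.5}.
\]
Hence
\begin{equation}\label{eq:mono}
\P(S=i+1)\le(1-k^{-4})\,\P(S=i)\qquad\text{for }k/2\le i\le k^{1.3}.
\end{equation}

Let $j\in\{k,k+1\}$. By (G2), two distinct vertices congruent modulo $\Lambda_j$ must be of the form $v\in P_0$ and $w\in P_n$. By (G3), if $w-v=mz_j$ then $S=mj+r$ with $|r|\le k/4$, and this determines $m\ne0$ and $r$. For such a pair in a common fibre, the numbers $w_1-v_1-S$ and $w_2-v_2$ are constant on the class. So the set of congruent pairs depends only on the class and on $(m,r)$, and not on $j$.

The exploration of \S\ref{sec:cost} is determined by the congruent pairs and by the abstract directed graph with its ordered lists. Reflection does not change this graph, and stretching only subdivides an edge. Therefore $K_{k+1}$ on the members with $S=m(k+1)+r$ and $K_k$ on the members with $S=mk+r$ take one and the same value. Apply~\eqref{eq:mono} and the symmetry of $S$, and sum over $m$, $r$ and the classes. This gives
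\[
\E\big[K_{k+1};\ \cC\text{ good},\ |S|\le k^{1.3}\big]\le(1-k^{-4})\,\E K_k .
\]
We have $K_{k+1}\le\Omega|\cC|$, and $\E[|\cC|;|\cC|>\chi^3]\le e^{-c\chi}$ by the exponential tail bound of~\cite{AN}. So Lemma~\ref{lem:good}, \eqref{eq:size} and~\eqref{eq:K} give, at $\beta_0$,
\begin{equation}\label{eq:key}
\chi-\chi_{k+1}\le(1-k^{-4})(\chi-\chi_k)+k^{-d/1000}\cB_k .
\end{equation}

We now carry this up to the threshold. Recall the Landau--Kolmogorov inequality: if $|g|\le a\le1$ and $|g^{(M)}|\le C_M$ on an interval of length at least $\frac12$, then $|g'|\le C_M'a^{1-1/M}$ there. Take $M=10^5$. By~\eqref{eq:Phi}, \eqref{eq:size} and Lemma~\ref{lem:smooth}, we have $|\Phi_j'|\le k^{d/8000}\cB_j$ on $[\frac12,\beta_c)$. Since $\beta_c-\beta_0\le2/\chi$, it follows that
\[
\tfrac12\cB_j\le\Phi_j(\beta_0)\le2\cB_j\qquad(j=k,k+1).
\]
In particular $\chi/2\le\chi_j\le\chi$ at $\beta_0$, and $\chi-\chi_j=\Phi_j\chi\chi_j$ is of order $\chi^2\cB_j$. Now~\eqref{eq:key} shows that $\cB_{k+1}\le C\cB_k$, and that $\Psi=\chi_k^{-1}-\chi_{k+1}^{-1}$ satisfies
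\[
\Psi(\beta_0)\ge ck^{-4}\cB_k .
\]

Let $\beta^*=\min\{\beta_c(k),\beta_c(k+1)\}$. Then $|\Psi|\le C\cB_k$ on $[\frac12,\beta^*)$. This follows from~\eqref{eq:Phi} below $\beta_c$, and from the monotonicity of $\chi_j$ above $\beta_c$. The Landau--Kolmogorov inequality gives $|\Psi'|\le k^{d/8000}\cB_k$. Also $\beta^*-\beta_0\le Ck^{-d/4000}$, by Theorem~\ref{thm:shift} and~\eqref{eq:size}. Hence $\Psi$ has a positive limit at $\beta^*$. So $\chi_k$ stays bounded up to $\beta^*$, which means that $\beta_c(k)>\beta^*=\beta_c(k+1)$.

Together with \S\ref{sec:short} and Theorem~\ref{thm:shift}, this proves Theorem~\ref{thm:main}.\qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
\emph{Step 1: displacement of paths.} We claim that for $d^2\le n\le k^3$,
\begin{equation}\label{eq:disp}
\sum_{x:\,|x_1|\ge\sqrt n\,k^{0.002}}\tau^{\le n}(x)\le k^{-10d}.
\end{equation}
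We use a differential inequality of the kind found in~\cite{DMPS,Hut}. Let $\eta=10^{-4}$, $m=dn^{-1/2}k^{-0.001}$ and $a=m^2/d$. Then $\sum_xD(x)\cosh(mx_1)\le1+a$. For $q<p_c$, define $u\ge0$ by $\sum_x\tau_q(x)\cosh(mx_1)=(1+u)\chi(q)$. Iterating the BK bound $\tau_{q'}\le\tau_q+2\Omega(q'-q)\tau_q*D*\tau_{q'}$ shows that $u$ is finite and Lipschitz until it blows up. While $u\le\eta$, the bounds~\eqref{eq:russo} give
\[
\frac{d(\chi u)}{d\chi}\le\frac{(1+u)^2(1+a)-1}{1-\eta}\le(2+4\eta)u+3a,
\]
and hence $u\le3a\chi^{1+4\eta}$. It follows that $u\le\eta$ whenever $\chi(q)\le Cn/d$.

Cut a path of length at most $n$ into $d$ parts of length at most $\lceil n/d\rceil$. By~\eqref{eq:le}, the sum in~\eqref{eq:disp} is at most $(Cn)^d\exp(-m\sqrt n\,k^{0.002})$. This proves the claim.

\emph{Step 2: four unlikely events.} Fix a spanning tree $T$ of $\cC$, directed away from $0$. A \emph{link} is either a pair of distinct vertices of $\cC$ in one fibre, or an open edge of $\cC$ not in $T$. Its \emph{route} is the undirected path in $T$ between its two ends. A route is a union of at most two directed paths. Call a link \emph{short} if its route has fewer than $n_1$ edges. Consider these events:
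\begin{itemize}
\item[(X1)] for some $n\in\{n_0,4t,k^{2.2}\}$, a directed path of $T$ with at most $n$ edges changes the first coordinate by $\sqrt n\,k^{0.002}$ or more;
\item[(X2)] some route has more than $k^{2.2}$ edges;
\item[(X3)] two routes satisfy $|\gamma|\ge n_0$, $|\gamma'|\ge n_1$ and $|\gamma\triangle\gamma'|\ge n_1$;
\item[(X4)] some directed path of $T$ with $t$ vertices has more than half of them on routes of short links.
\end{itemize}
By~\eqref{eq:disp}, $\P(\mathrm{X1})\le3\chi k^{-10d}$. A route closes up in $F$, up to one edge. So Lemma~\ref{lem:tail} and~\eqref{eq:V} give $\P(\mathrm{X2})\le\chi^2k^{-0.1d+o(d)}V(d/k^2)$.

On (X3), the subtree spanned by $0$ and the ends of the two routes consists of at most seven directed segments. Among the three sets $\gamma\cap\gamma'$, $\gamma\setminus\gamma'$ and $\gamma'\setminus\gamma$, the largest has at least $n_0/2$ edges and the second largest at least $n_1/2$. Choose a longest segment in each of these two sets. The two closing conditions determine the $F$-displacements of the chosen segments from those of the others, up to $C\Omega^2$ choices. Therefore
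\[
\P(\mathrm{X3})\le C\Omega^2\chi^5[\tau^{\ge n_0/14}]\,[\tau^{\ge n_1/14}]\le\chi^5k^{0.005d-0.01d+o(d)}V(d/k^2).
\]

On (X4), discard the short routes through an end of the path. They cover at most $2n_1$ of its vertices. Each remaining route meets the path in an interval, and continues from the ends of that interval by two directed paths, possibly trivial, which hang off the path. We can select disjoint intervals covering at least $t/5$ vertices. So for some $l\ge0$ with $2^l\le n_1$, there are
\[
m_l=\big\lceil t/(20(l+1)^22^l)\big\rceil
\]
disjoint intervals, each with between $2^l$ and $2^{l+1}$ vertices. The corresponding links use disjoint sets of edges.

Each link contains an edge and closes up in $F$. By~\eqref{eq:poly} and Lemma~\ref{lem:tail}, it contributes at most $C\min\{1/d,2^{-8l}\}\le Cd^{-1/2}16^{-l}$ to the BK bound. By~\eqref{eq:le}, a gap of length $g$ between consecutive intervals contributes at most $C(g+1)$. The gaps have total length at most $t$, so summing over their lengths gives at most $(Ct/m_l)^{2m_l}\le(C8^l)^{m_l}$. Since $m_l\ge dk^{0.01}$,
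\[
\P(\mathrm{X4})\le\chi\sum_l(Cd^{-1/2})^{m_l}\le\chi k^{-10d}.
\]
As $V(d/k^2)\ge k^{-2d}$, the four events have total probability at most the bound in the lemma.

\emph{Step 3: outside these events the cluster is good.} Suppose that $K_{k+1}>0$. Then $\cC$ contains distinct vertices $v,w$ that are congruent modulo $\Lambda_{k+1}$. They form a link, with route $\gamma$ say. Since (X1) and (X2) fail,
\[
n_0\le|\gamma|\le k^{2.2},\qquad k\le|v_1-w_1|\le2k^{1.102}.
\]
Call a link \emph{long} if it is not short. Since (X3) fails, the route of a long link differs from $\gamma$ in fewer than $n_1$ edges. So its ends are close to $v$ and $w$, at total distance less than $n_1$. In particular, a long link is not an edge.

Each link, together with its route, projects to an element of the cycle space of $Q$, and these elements generate that space. So two edges lie in the same necklace exactly when they belong to the same nonempty family of these elements. Let $\Sigma\subseteq\gamma$ be the set of $F$-edges that lie on all long routes and on no short route. Any other necklace lies on a short link and its route, or in the difference of two long routes. It therefore has at most $2n_1$ edges. The edges of $\Sigma$ are bridges of $\cC$, because all edges outside $T$ are short links.

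Call a vertex of $\gamma$ \emph{free} if it is more than $n_1$ steps from both ends, is not the highest vertex of $\gamma$, and lies on no short route. A free vertex is not the end of any link, so it is alone in its fibre. Both edges of $\gamma$ at this vertex belong to $\Sigma$, so it is the port of a plain piece. Since (X4) fails, there are at least $n_0/5$ free vertices, and every part of $\gamma$ without a free vertex has at most $4t$ edges. Since (X1) fails, such a part changes the first coordinate by at most $Y$.

This gives (G1), (G4) and $|w_1-v_1-S|\le2Y$, where we take $v\in P_0$. In particular $|S|\le k^{1.3}$. A link within one piece is short, which gives (G2). A link between $P_0$ and $P_n$ is long, which gives (G3) because $n_1+2Y\le k/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Tilt the law of $S$ by $e^{\theta S}$, and write $\P_\theta$ for the result. For $0\le\theta\le1$ the tilted mean is at most $C\theta\sigma^2$, and for $\theta=1$ it is at least $cN$. So we can choose $\theta\in[ci/\sigma^2,1]$ for which the mean equals $i$. The tilted variance $v$ satisfies $cN\le v\le C\sigma^2$. If $\theta Y\le1$ then $v\ge c\sigma^2$, so $\theta v\ge ci$. Otherwise $\theta v\ge cN/Y$. In both cases $\theta v\ge cC_0Y$.

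Let $\phi$ be the characteristic function of $S-i$ under $\P_\theta$. The first $n'$ variables give $|\phi(s)|\le e^{-cNs^2}$ on $[-\pi,\pi]$. So the region $|s|>c/Y$ contributes $O(\sigma^{-10})$ to Fourier inversion. For $|s|\le c/Y$, Taylor's formula gives
\[
\phi(s)=e^{-vs^2/2}+O\big(Yv|s|^3e^{-vs^2/4}\big).
\]
Since $Y/\sqrt v$ is small, inversion gives
\[
\P_\theta(S=i)\ge cv^{-1/2},\qquad\P_\theta(S=i+1)-\P_\theta(S=i)\le CYv^{-3/2}.
\]
The ratio of the two probabilities is thus at most $1+CY/v\le1+\theta/2$. Removing the tilt multiplies it by $e^{-\theta}$, and $e^{-\theta}(1+\theta/2)\le1-\theta/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Here we use the undirected model, and $\chi$ is the susceptibility of the graph in question. We recall the Hara--Slade expansion~\cite{HS}, in the form given in~\cite[\S\S3--4]{BCHSS}. It states that
\[
\chi^{-1}=\frac1{1+\Pi}-\beta,\qquad\Pi=\sum_{N\ge0}(-1)^N\Pi_N,\qquad\Pi_N=p^N\sum\P(\mathcal E),
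\]
provided the series converges. The last sum is over directed bonds $(u_i,v_i)$, $0\le i<N$, and a vertex $u_N$, with $u_0\ne0$ if $N=0$. The event $\mathcal E$ depends on independent configurations $\omega_0,\dots,\omega_N$. Put $v_{-1}=0$, and let $A_i$ be the cluster of $v_{i-1}$ in $\omega_i$ with the bond $\{u_i,v_i\}$ closed. Then $\mathcal E$ requires that $0$ is doubly connected to $u_0$ in $\omega_0$, and that the following holds in $\omega_i$ for each $i\ge1$. The vertex $v_{i-1}$ is connected to $u_i$, but only through $A_{i-1}$, and there is no pivotal bond for this connection whose first endpoint is connected to $v_{i-1}$ only through $A_{i-1}$.

This requirement has two properties that we use. First, it depends only on the set of open self-avoiding paths from $v_{i-1}$ to $u_i$, and on which of their vertices lie in $A_{i-1}$. Second, it implies that there are $t_i$ and $w_i\in A_{i-1}$ with bond-disjoint open paths from $v_{i-1}$ to $t_i$, from $t_i$ to $w_i$, from $w_i$ to $u_i$, and from $t_i$ to $u_i$.

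So $\mathcal E$ is witnessed by a diagram built from \emph{ears}, that is, sequences of lines with both ends on the part already built. We start with a closed ear through $0$ and $u_0$. For each $i\ge1$ we add two ears. The first goes from $u_{i-1}$ through $v_{i-1}$, $t_i$ and $w_i$, and then back in $\omega_{i-1}$ until it meets the lines already drawn in $\omega_{i-1}$. The second goes from $t_i$ through $u_i$ to $w_i$. There are at most $C^N$ shapes, and each ear ends up divided into boundedly many lines.

Apply the BK inequality in each configuration and sum out the ears in reverse order. By~\eqref{eq:poly}, each ear gives at most $C$, and at most $C/d$ if it has a step. Hence $\Pi_0\le C/d$ and $\Pi_N\le C(C/d)^N$.

Below the critical point clusters have exponential tails, so Russo's formula can be iterated. It expresses the $m$-th derivative of $\P(\mathcal E)$ as a sum, over $m$ marked bonds in the configurations, of the expected $m$-fold difference of $\mathbf 1_{\mathcal E}$. If this difference is not zero, then $\mathcal E$ holds for some states of the marked bonds, and each marked bond is pivotal for some states of the others. Open all the marked bonds. A diagram as above is then present. By the first property, each marked bond of $\omega_i$ lies on an open self-avoiding path from $v_{i-1}$ which ends either at $u_i$, or at a vertex of an open self-avoiding path from $v_i$ to $u_{i+1}$ in $\omega_{i+1}$.

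We can therefore include each marked bond in the diagram by adding at most two ears, keeping the lines within each configuration bond-disjoint. This subdivides at most $Cm$ lines and multiplies the number of shapes by at most $C_m(N+1)^{Cm}$. Since $d/d\beta=\Omega^{-1}d/dp$, each marked bond contributes a factor $D$. Summing out the ears as before gives, for $\beta\ge\frac12$ and $m\le M$,
\[
|\partial_\beta^m\Pi_N|\le C_M(N+1)^{C_M}(C/d)^N .
\]
This is summable in $N$, and $|\Pi|\le C/d$. The lemma follows.
\end{proof}

\end{document}
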